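\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\def\bC{\mathbb{C}}
\def\bK{\mathbb{K}}
\def\bZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\sL{\mathscr{L}}
\def\fm{\mathfrak{m}}
\def\Linf{L_\infty}
\def\Fb{\overline{F}}
\newcommand{\mb}{\mathbf{M}_{\textup{B}}}

\begin{document}

\title[L-infinity pairs and singularities: short proofs]{L-infinity pairs and jump loci of singular varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budur and Rubi\'o proved that the cohomology jump functors of a dgl pair are computed by an $\Linf$ structure on its cohomology. They deduced that, for a complex variety with $W_0H^1=0$, the components through the origin of the jump loci of rank one local systems are tori. We give short, mutually independent proofs of both theorems. The first follows from a change of coordinates, with no trees or homotopy transfer. The second follows from a contracting symmetry of the de Rham algebra, with no higher operations or Ax--Lindemann theorem. The argument also covers links and Milnor fibers.
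\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that an object is deformed while a lower bound is imposed on the dimension of its cohomology. How much homotopical algebra does it take to describe the deformations that remain?

Budur and Rubi\'o \cite{BR} described them by a theory of $\Linf$ pairs, and applied this theory to singular varieties. We reprove their main result and its applications with much less machinery. We begin with the applications.

\subsection{Singular varieties}
For a connected space $X$ homotopy equivalent to a finite CW-complex, let $\mb(X)=\Hom(\pi_1(X),\bC^*)$ be the algebraic group of rank one local systems. The {\it cohomology jump loci} are its closed subsets
$$\Sigma^i_k(X)=\{\sL\in\mb(X)\mid \dim H^i(X,\sL)\ge k\}.$$
We write $W$ for the weight filtration of a mixed Hodge structure.

\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{thmVar}
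Let $X$ be a connected, not necessarily irreducible, complex algebraic variety with $W_0H^1(X,\bC)=0$. For all $i$ and $k$, the irreducible components of $\Sigma^i_k(X)$ through the constant sheaf are subtori of $\mb(X)$.
\end{theorem}

By a {\it link} we mean a space $T\setminus(Y_1\cup Y_2)$, where $Y_1,Y_2$ are closed subschemes of a complex projective variety whose union contains the singular locus, and $T$ is a neighborhood of $Y_1$ as in \cite{DH}.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BR}}]\label{thmLink}
The same conclusion holds if $X$ is a connected component of a link, or of the Milnor fiber of a holomorphic germ $(\bC^n,0)\to(\bC,0)$, and $W_0H^1(X,\bC)=0$.
\end{theorem}

For varieties more is now known. Esnault--Kerz \cite{EK} showed that every component is a torsion translate of a subtorus, using Galois actions on \'etale cohomology and $p$-adic analysis. We do not recover this. Lerer \cite{Ler} treated twisted jump loci of normal and of projective varieties. Lef\`evre \cite{Lef} combined \cite{BR} with filtered homotopy transfer to put mixed Hodge structures on the jump ideals of smooth varieties.

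\subsection{Strategy}
The proof of Theorem \ref{thmVar} in \cite{BR} has three ingredients. The theory of $\Linf$ pairs gives power series equations for the jump loci. The graded models of Cirici--Horel \cite{CH}, with a graded transfer theorem, show that these series are polynomials. An Ax--Lindemann theorem then gives linearity.

We do not look for new equations. We keep the exponential sums that define $Z=\exp^{-1}\Sigma^i_k(X)\subset H^1(X,\bC)$, and prove three statements.
\begin{enumerate}
\item Every self-equivalence of the de Rham algebra preserves the germ $(Z,0)$.
\item Some self-equivalence acts on $\Gr^W_nH^1$ by $2^{-n}$ for all $n$.
\item A zero set of exponential sums that is preserved near $0$ by such a contraction is, near $0$, a finite union of rational subspaces.
\end{enumerate}
The only geometric input is the multiplicative mixed Hodge complex of \cite{Ha,Na,DH}, on which \cite{BR} also rests.

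The ideas have precedents. Step (1) uses the gauge and filtration arguments of \cite{DP,BW}. Dimca--Papadima \cite{DP} obtained subtori from positive weights on a model of finite type, and (3) is a form of the exponential tangent cone argument of \cite{DPS} and of its weighted version in \cite{DP}. In \cite{EK}, a single Galois element plays the role of our contraction. Statement (2) belongs to the theory of grading automorphisms of Deligne, Sullivan and Morgan \cite{Su,Mo}, extended to singular varieties in \cite{CG1,CH}; see also \cite{Mag}. Those works use filtered minimal models, $\infty$-categories, or homotopy transfer. We prove (2) directly, with path complexes of the kind used to define products in Deligne cohomology.

\subsection{Deformation problems with cohomology constraints}
Over a field of characteristic zero, such a problem is encoded by a {\it dgl pair} $(C,M)$, that is, a differential graded Lie algebra and a module over it. Budur--Wang \cite{BW} attached to the pair subfunctors $\Def^i_k(C,M)$ of the deformation functor $\Def(C)$, which describe the formal germs of the jump loci. In examples, $C$ and $M$ are infinite-dimensional but their cohomology is not, so one wants to compute these functors on $(HC,HM)$. As in \cite{BR}, modules are always bounded above, with finite-dimensional cohomology in each degree.

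\subsection{Cohomology jump loci via \texorpdfstring{$\Linf$}{L-infinity} pairs}
The main result of \cite{BR} is the case of dgl pairs of the following.

\begin{theorem}[{\cite[Theorems 1.6, 3.7, 3.8]{BR}}]\label{thmMain}
Let $(L,M)$ be an $\Linf$ pair, for example a dgl pair, over a field of characteristic zero.

(1) The pair $(HL,HM)$ has an $\Linf$ structure with zero differentials that is $\Linf$ equivalent to $(L,M)$, and whose binary operations are the induced ones. This structure is unique up to isomorphism of $\Linf$ pairs.

(2) The cohomology jump subfunctors are well defined, and there is an isomorphism of functors $\Def(HL)\simeq\Def(L)$ restricting to
$$\Def^i_k(HL,HM)\simeq\Def^i_k(L,M)\qquad\text{for all }i,k\in\bZ.$$
More generally, every weak equivalence of $\Linf$ pairs induces such isomorphisms.
\end{theorem}

The proof in \cite{BR}, reviewed in \cite{BD}, reduces this to four theorems on $\Linf$ algebras: homotopy transfer, the invariance of $\Def$, and the invariance of twisting under weak equivalences and under homotopies. We use none of them. We find coordinates in which the pair is the product of its cohomology and a contractible complex, and read off the theorem.

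For $\Linf$ algebras, this decomposition and its use for $\Def$ are due to Kontsevich \cite[\S4]{Ko}. It is usually proved by induction on the Taylor coefficients \cite{AMM} or by homotopy transfer \cite{KS}. We obtain the minimal factor as the kernel of one derivation, which treats the algebra and the module together. This is a formal analogue of the method of Euler-like vector fields \cite{BLM,BBLM}.

\subsection{Organization}
Section \ref{sec2} constructs the coordinates. Section \ref{sec3} proves Theorem \ref{thmMain}. Section \ref{sec4} proves Theorems \ref{thmVar} and \ref{thmLink}, and uses from the preceding sections only Definition \ref{defJ}.

\section{\texorpdfstring{$\Linf$}{L-infinity} pairs}\label{sec2}

Fix a field $\bK$ of characteristic zero.

\subsection{Power series}
For a graded vector space $V$, let $\cO(V)$ be the algebra of formal power series on $V$, that is, the graded dual of the symmetric coalgebra of $V$. We allow $V$ to be infinite-dimensional. Duals carry the usual linearly compact topology, and all maps are continuous. Derivations and algebra morphisms without constant term are freely determined by their values on the coordinates $V^*$.

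The filtration of $\cO(V)$ by order of vanishing is complete. Hence a filtered map is bijective if it is bijective on the associated graded spaces. In particular, an algebra morphism with invertible linear part is an isomorphism. We refer to this as the inverse function theorem.

\subsection{Pairs and their morphisms}
We use the standard description of $\Linf$ structures by derivations, see \cite{LM} and \cite[\S4]{Ko}. Given graded spaces $L$ and $M$, put $V=(L\oplus M)[1]$ and $\cO=\cO(V)$. Let $\cO_r$ consist of the series of {\it $M$-degree} $r$, that is, those homogeneous of degree $r$ in the coordinates on $M$.

\begin{definition}
An {\it $\Linf$ pair} structure on $(L,M)$ is a derivation $Q$ of $\cO$ of degree $1$, without constant term, which preserves the $M$-degree and satisfies $Q^2=0$. A {\it morphism} $(L,M)\to(L',M')$ is a morphism of graded algebras $\cO'\to\cO$, without constant term, which preserves the $M$-degree and commutes with the derivations.
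\end{definition}

Up to the signs of the shift, the Taylor coefficients of $Q$ are the brackets $l_n:L^{\otimes n}\to L$ and the actions $m_n:L^{\otimes (n-1)}\otimes M\to M$. The equation $Q^2=0$ gives the Jacobi identities on $\cO_0$ and the module identities on $\cO_1$. Likewise, a morphism consists of an $\Linf$ morphism of algebras and a compatible $\Linf$ morphism of modules.

The linear part $q$ of $Q$ is dual to the differential $l_1\oplus m_1$. A morphism is a {\it weak equivalence} if its linear part is a quasi-isomorphism, and two pairs are {\it $\Linf$ equivalent} if a chain of weak equivalences joins them. A pair is {\it minimal} if $q=0$. It is {\it linear contractible} if $Q=q$ and $HV=0$. The {\it product} of two pairs is their direct sum with componentwise operations.

\subsection{Normal form for \texorpdfstring{$\Linf$}{L-infinity} pairs}

\begin{proposition}\label{propNF}
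Every $\Linf$ pair $(L,M)$ is isomorphic to the product of a linear contractible pair and a minimal pair on $(HL,HM)$ with the induced binary operations.
\end{proposition}

\begin{proof}
Split each of the complexes $L$ and $M$ into its cohomology, its boundaries, and a complement of its cycles. Dually,
$$V^*=U\oplus Y\oplus qY,$$
where $U=(HV)^*$, $qU=0$, and $q$ is injective on $Y$. This splitting, and every map below, respects the $M$-degree. By the inverse function theorem we may use $U$, $Y$, $QY$ as coordinates. Let $I\subset\cO$ be the ideal of series that vanish when $Y$ and $QY$ are set to zero. It is stable under $Q$, and $\cO/I=\cO(HV)$.

Define a derivation $h$ of degree $-1$ by
$$hu=0,\qquad hy=0,\qquad h(Qy)=y\qquad(u\in U,\ y\in Y),$$
and put $N=Qh+hQ$. Then $N$ is a derivation of degree $0$ commuting with $Q$, and
$$Ny=y,\qquad N(Qy)=Qy,\qquad Nu=hQu.$$
The series $hQu$ lies in $I$, as does the whole image of $h$, and it has order $\ge2$ because $qu=0$. Thus $N\cO\subset I$. Moreover, up to terms of higher order, $N$ multiplies a monomial by the number of its factors from $Y\oplus QY$. On $I$ this number is positive, hence invertible in $\bK$. So $N:I\to I$ is bijective, with an inverse that preserves order, and
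$$\cO=\ker N\oplus I.$$

Now $\ker N$ is a subalgebra stable under $Q$, and it maps isomorphically onto $\cO/I$. It is therefore the algebra of power series in the elements
$$\tilde u=u-(N|_I)^{-1}Nu\qquad (u\in U).$$
Since $\tilde u-u$ has order $\ge2$, we may use $\tilde U$, $Y$, $QY$ as coordinates. Each $Q\tilde u$ is a series of order $\ge 2$ in $\tilde U$ alone, while $Q$ is linear and acyclic on $Y\oplus QY$. This is the required product.

Finally, modulo $I$ the original coordinates $y$ vanish and the $qy$ have order $\ge2$. So the quadratic part of $Qu$ in $\cO/I$ is the restriction to $HV$ of its original quadratic part. This says that the binary operations are the induced ones.
\end{proof}

\section{Cohomology jump functors of \texorpdfstring{$\Linf$}{L-infinity} pairs}\label{sec3}

\subsection{The functors}

\begin{definition}[{\cite[\S2]{BW}}]\label{defJ}
Let $D$ be a complex over a noetherian ring, with cohomology modules that are finitely generated and vanish in large degrees. Choose a bounded above complex $P$ of finite free modules quasi-isomorphic to $D$. The {\it jump ideal} $J^i_k(D)$ is generated by the minors of size $\operatorname{rk}P^i-k+1$ of $d_P^{i-1}\oplus d_P^i$. It is independent of $P$, so it depends only on the quasi-isomorphism class of $D$.
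\end{definition}

Let $(A,\fm_A)$ be an Artinian local $\bK$-algebra with residue field $\bK$. Let $R$ be either $A$ or the algebra $A[t,dt]$ of polynomial forms on a line. An element $\omega$ of degree $1$ in $L\otimes\fm_AR$ is the same as a morphism of graded algebras $\cO_0\to R$ sending the coordinates into $\fm_AR$, where $R$ is discrete. It is a {\it Maurer--Cartan element} if this morphism commutes with the differentials. For $R=A$, the condition reads $\sum_{n\ge1}l_n(\omega^{\otimes n})/n!=0$.

A Maurer--Cartan element over $A[t,dt]$ is a {\it homotopy} between its values at $t=0$ and $t=1$. The set $\Def(L;A)$ consists of the Maurer--Cartan elements over $A$ modulo homotopy.

A Maurer--Cartan element $\omega$ makes $R$ a dg module over $\cO_0$, and so defines the {\it twisted complex} $\Hom_{\cO_0}(\cO_1,R)[-1]$. Its underlying module is $M\otimes R$. For $R=A$, its differential is
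$$d_\omega=\sum_{n\ge0}\frac1{n!}\,m_{n+1}(\omega^{\otimes n},\,\cdot\,).$$
Morphisms of pairs act by composition on Maurer--Cartan elements, on homotopies, and on twisted complexes. In particular, isomorphisms of pairs identify all of these. Set
$$\Def^i_k(L,M;A)=\{[\omega]\in\Def(L;A)\mid J^i_k(M\otimes A,d_\omega)=0\}.$$
We check below that this is well defined. For a differential graded Lie algebra, homotopy coincides with gauge equivalence \cite{ScS}, \cite[\S7]{FM}. Hence for dgl pairs these are the functors of \cite{BW}.

\subsection{Twisted complexes}

\begin{lemma}\label{lemHom}
Homotopic Maurer--Cartan elements have isomorphic twisted complexes.
\end{lemma}

\begin{proof}
The twisted differential of a homotopy $\omega$ has the form $D+dt\,(\partial_t+\theta)$. Here $D$ and $\theta$ are $A[t]$-linear operators on $M\otimes A[t]$, the operator $D$ specializes to $d_{\omega(c)}$ at $t=c$, and $\theta$ has coefficients in $\fm_A$. Since the differential squares to zero, $D^2=0$ and $D$ commutes with $\partial_t+\theta$. So $\ker(\partial_t+\theta)$ is a complex of $A$-modules under $D$.

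For $c\in\{0,1\}$ and $\xi_c\in M\otimes A$, the equation $(\partial_t+\theta)\xi=0$ has a unique solution with $\xi(c)=\xi_c$. It is $\sum_{n\ge0}(-\int_c^t\theta)^n\xi_c$, a finite sum because $\fm_A$ is nilpotent. Thus evaluation at $c$ is an isomorphism from $\ker(\partial_t+\theta)$ onto $(M\otimes A,d_{\omega(c)})$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
By Proposition \ref{propNF}, we may assume that
$$(L,M)=(HL,HM)\times(L^c,M^c),$$
with the first factor minimal and the second linear contractible. The inclusion $\iota$ of the first factor and the projection $\pi$ onto it are weak equivalences. This proves existence in (1).

Let $f:(L,M)\to(L',M')$ be a weak equivalence, and decompose the target in the same way. The linear part of $\pi'f\iota$ is a quasi-isomorphism between complexes with zero differential. So $\pi'f\iota$ is an isomorphism, by the inverse function theorem. Hence $\Linf$ equivalent pairs have isomorphic minimal factors. A minimal pair is its own minimal factor, and uniqueness follows.

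For (2), let $Y_0$ and $QY_0$ be the coordinates on $L^c$. A Maurer--Cartan element of $L$ over $R$ is a pair $(\eta,\kappa)$, where $\eta$ is a Maurer--Cartan element of $HL$ and $\kappa:Y_0\to\fm_AR$ is an arbitrary linear map of degree zero. Indeed, the value on $Qy$ is forced to be $d\kappa(y)$. If $(\eta,\kappa)$ is defined over $A$, then $(\eta,t\kappa)$ is a homotopy from $(\eta,0)$ to $(\eta,\kappa)$. Therefore $\iota$ and $\pi$ induce mutually inverse isomorphisms between $\Def(HL)$ and $\Def(L)$.

The twisted complex of $(\eta,\kappa)$ is
$$(HM\otimes A,\,d_\eta)\ \oplus\ (M^c\otimes A,\,m_1\otimes1).$$
The second summand is contractible. The first is a bounded above complex of finite free modules, so it serves as $P$ in Definition \ref{defJ}. Thus the jump ideals of $(\eta,\kappa)$ are defined and equal those of $\eta$. Being generated by minors of $d_\eta$, they commute with base change in $A$. By Lemma \ref{lemHom} they depend only on the homotopy class. So the $\Def^i_k$ are subfunctors, and they correspond under $\iota$ and $\pi$.

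Finally, for $f$ as above, each of $\iota$, $\pi'$ and $\pi'f\iota$ induces an isomorphism on $\Def$ that matches the subfunctors. Hence so does $f$. \qed

\section{Cohomology jump loci of rank one local systems}\label{sec4}

From now on $\bK=\bC$, and a {\it cdga} is a non-negatively graded commutative differential algebra.

\subsection{Setup}
Let $X$ be connected and homotopy equivalent to a finite CW-complex. Choose a smooth manifold of the same homotopy type, for instance an open regular neighborhood of a finite polyhedron in Euclidean space. Let $\Omega$ be its cdga of complex-valued forms, and put $H=H^\bullet(X,\bC)$. A {\it model} of $X$ is a cdga joined to $\Omega$ by a given chain of quasi-isomorphisms of cdga's, pointing in either direction. The chain identifies its cohomology with $H$.

A {\it self-equivalence} is such a chain from $\Omega$ to itself. It induces an automorphism of $H$. Self-equivalences can be composed. They can also be conjugated, because $\Omega$ is defined over $\mathbb R$.

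Let $\Gamma=H_1(X,\bZ)/\text{torsion}$. The identity component of $\mb(X)$ is $\Hom(\Gamma,\bC^*)$, and $\exp$ maps $H^1=\Hom(\Gamma,\bC)$ onto it. Cellular cochains give a bounded complex $P$ of finite free $\bC[\Gamma]$-modules with the following property. For each $\bC$-algebra $A$ and each character $\rho:\Gamma\to A^\times$, the complex $P\otimes_\rho A$ is the cochain complex of the local system of $A$-modules with monodromy $\rho$. Pulled back by $\exp$, the minors that generate $J^i_k(P)$ become finite exponential sums
\begin{equation}\label{eqSums}
f_j(v)=\sum_{\gamma\in\Gamma}c_{j,\gamma}\,e^{\langle\gamma,v\rangle},\qquad j=1,\dots,r.
\end{equation}
Their common zero set in $H^1$ is $Z=\exp^{-1}\Sigma^i_k(X)$.

\subsection{Symmetries of the jump loci}

\begin{proposition}\label{propInv}
If $\psi:H^1\to H^1$ is induced by a self-equivalence, then $\psi$ preserves the germ of $Z$ at $0$.
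\end{proposition}

\begin{proof}
Let $A$ be an Artinian local algebra as before. For a cdga $E$ and $v\in H^1(E)\otimes\fm_A$, choose a cocycle $\omega\in E^1\otimes\fm_A$ representing $v$, and put $E_v=(E\otimes A,d-\omega)$. Up to isomorphism this complex depends only on $v$. Indeed, for $\lambda\in E^0\otimes\fm_A$, multiplication by $e^\lambda$ intertwines $d-\omega$ and $d-\omega-d\lambda$.

A quasi-isomorphism $g:E\to E'$ induces a quasi-isomorphism $E_v\to E'_{gv}$, because $\omega$ acts by zero on the graded pieces of the finite $\fm_A$-adic filtration. Following the chain, we find that $\Omega_v$ and $\Omega_{\psi v}$ are quasi-isomorphic over $A$.

Now $\Omega_v$ is the de Rham complex of a flat connection with monodromy $e^v$. By de Rham's theorem it is quasi-isomorphic to $P\otimes_{e^v}A$. Taking jump ideals gives
$$(f_1(v),\dots,f_r(v))=(f_1(\psi v),\dots,f_r(\psi v))\quad\text{in }A.$$
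Let $(\bC\{x\},\fm)$ be the ring of germs of holomorphic functions on $(H^1,0)$. Take $A=\bC\{x\}/\fm^n$, and let $v$ be the tautological element. Then the ideals $(f_j)_j$ and $(f_j\circ\psi)_j$ of $\bC\{x\}$ agree modulo every $\fm^n$. By Krull's intersection theorem they are equal.
\end{proof}

\subsection{A contracting self-equivalence}
We quote the following from mixed Hodge theory.

\begin{theorem}\label{thmMHC}
Let $X$ be a connected complex variety, or a connected component of a link or of a Milnor fiber, and let $(W,F)$ be the mixed Hodge structure on $H$. Then $X$ has a model $E$ with multiplicative filtrations by subcomplexes, $W$ increasing and $F$ decreasing, such that for all $n$ and $q$ the inclusions into $E$ induce isomorphisms
\begin{equation}\label{eqStrict}
H(F^qE)\simeq F^qH,\qquad H(F^qE\cap W_nE)\simeq F^qH\cap W_nH.
\end{equation}
\end{theorem}

Here $E$ is the complex part of the multiplicative mixed Hodge complex constructed in \cite{Ha,Na} for varieties, in \cite{DH} for links, and in \cite{Na} for Milnor fibers. Its original weight filtration $W'$ is replaced by the d\'ecalage
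$$W_nE^j=\{a\in W'_{n-j}E^j\mid da\in W'_{n-j-1}E^{j+1}\},$$
which is multiplicative by the Leibniz rule. Property \eqref{eqStrict} is the bistrictness of the differential of a mixed Hodge complex after d\'ecalage. It is a form of Deligne's degeneration theorem \cite[III, 8.1.9]{De}; see \cite[\S4]{CG2}.

\begin{proposition}\label{propContr}
For $X$ as in Theorem \ref{thmMHC}, some self-equivalence induces an automorphism $\psi$ of $H$ that preserves $W$ and acts on each $\Gr^W_nH$ by $2^{-n}$.
\end{proposition}

\begin{proof}
{\it Step 1: the map on cohomology.} On any mixed Hodge structure, put
$$G_p=\sum_qF^q\cap W_{p+q}.$$
On $\Gr^W_n$ this subspace induces $F^{n-p}$, which is a complement of $\Fb^{p+1}$. Hence $H=G_pH\oplus\Fb^{p+1}H$ for all $p$, and therefore
$$H=\bigoplus_pH_p,\qquad H_p=G_pH\cap\Fb^pH.$$
This is one half of Deligne's bigrading. Let $\varphi$ act by $2^{-p}$ on $H_p$. The construction is functorial in the mixed Hodge structure. So $\varphi$ preserves $W$, and it acts by $2^{-b}$ on the part of type $(a,b)$ of $\Gr^WH$. Its conjugate $\overline\varphi$ acts there by $2^{-a}$. Thus $\psi=\varphi\overline\varphi$ has the required action, and it suffices to realize $\varphi$ by a self-equivalence.

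{\it Step 2: a model carrying $G$ and $\Fb$.} The same formula defines a multiplicative filtration $G$ on $E$. Both in $E$ and in $H$, for $\ell<m$,
$$\Bigl(\sum_{\ell\le q<m}F^q\cap W_{p+q}\Bigr)\cap\bigl(F^m\cap W_{p+m}\bigr)=F^m\cap W_{p+m-1}.$$
By \eqref{eqStrict}, the Mayer--Vietoris sequence and induction on $m$, the cohomology of each such finite sum in $E$ maps isomorphically onto the corresponding sum in $H$. Passing to the union gives $H(G_pE)\simeq G_pH$.

The conjugate cdga $\overline E$ is also a model, and its Hodge filtration induces $\Fb$ on $H$. A Sullivan model of $\Omega$ maps quasi-isomorphically to both $E$ and $\overline E$, compatibly with the identifications with $H$ \cite[\S12]{FHT}. Tensor it with the acyclic free cdga on symbols $e$ and $de$, where $e$ runs through a homogeneous basis of $E\times\overline E$. This gives a model $S$ with surjective quasi-isomorphisms onto $E$ and $\overline E$. Pull back $G$ from $E$ and $\Fb$ from $\overline E$. The resulting filtrations of $S$ are multiplicative. Since the two kernels are acyclic,
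$$H(G_pS)\simeq G_pH,\qquad H(\Fb^pS)\simeq\Fb^pH.$$

{\it Step 3: paths.} Consider the complexes
$$B_p=\{\beta\in S[t,dt]\mid \beta(0)\in G_pS,\ \beta(1)\in\Fb^pS\}.$$
Evaluation at the endpoints maps $B_p$ onto $G_pS\oplus\Fb^pS$. Integration over $[0,1]$ identifies the cohomology of the kernel with $H[-1]$, and the connecting map becomes, up to sign,
$$G_pH\oplus\Fb^pH\to H,\qquad(x,y)\mapsto y-x.$$
By Step 1 this map is surjective with kernel $H_p$. So evaluation at $0$ gives $H(B_p)\simeq H_p$.

Since $B_pB_{p'}\subset B_{p+p'}$, the external direct sum $B=\bigoplus_pB_p$ is a cdga. As $H=\bigoplus_pH_p$, the cdga morphism $B\to S$, $(\beta_p)_p\mapsto\sum_p\beta_p(0)$, is a quasi-isomorphism. Multiplication by $2^{-p}$ on $B_p$ is then an automorphism of the model $B$, and it induces $\varphi$.
\end{proof}

\subsection{Exponential sums}

\begin{lemma}\label{lemExp}
Let $Z\subset H^1$ be the common zero set of exponential sums as in \eqref{eqSums}. Suppose that the germ $(Z,0)$ is preserved by a diagonalizable linear map $\psi$ with eigenvalues in $\{2^{-n}\mid n\ge1\}$. Then a neighborhood of $0$ in $Z$ is covered by finitely many rational linear subspaces, each contained in $Z$.
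\end{lemma}

\begin{proof}
In coordinates that diagonalize $\psi$, choose a polydisc $\Delta$ around $0$ so small that $\psi(Z\cap\Delta)\subset Z\cap\Delta$. Let $v\in Z\cap\Delta$. Write $v=\sum_{n\ge1}v_n$ with $\psi v_n=2^{-n}v_n$, and put $v(t)=\sum_nt^nv_n$. Then $v(2^{-m})=\psi^mv\in Z$ for all $m\ge0$. The zeros of the entire function $f_j(v(t))$ accumulate at $0$, so
$$\sum_\gamma c_{j,\gamma}\,e^{p_\gamma(t)}\equiv0,\qquad\text{where }p_\gamma(t)=\langle\gamma,v(t)\rangle.$$
The $p_\gamma$ are polynomials without constant term. The exponentials of distinct such polynomials are linearly independent: along a general ray, the real part of each difference tends to $\pm\infty$, so in a nontrivial combination one term dominates the others.

Fix a finite set $\Lambda\subset\Gamma$ containing all exponents of the $f_j$, and partition it according to the polynomial $p_\gamma$. By linear independence, for each $j$ the sum of the $c_{j,\gamma}$ over each block is zero. Hence all $f_j$ vanish on the rational subspace
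$$\{w\in H^1\mid\langle\gamma,w\rangle=\langle\gamma',w\rangle\text{ whenever }\gamma,\gamma'\text{ lie in the same block}\}.$$
This subspace contains $v=v(1)$, and $\Lambda$ has only finitely many partitions.
\end{proof}

\subsection{Proof of Theorems \ref{thmVar} and \ref{thmLink}}
Restrict the map $\psi$ of Proposition \ref{propContr} to $H^1$. It is annihilated by the product of the distinct factors $\psi-2^{-n}$, where $n$ runs over the weights of $H^1$. These weights are positive because $W_0H^1=0$. So $\psi$ is diagonalizable with eigenvalues $2^{-n}$, $n\ge1$. By Proposition \ref{propInv} it preserves $(Z,0)$, and Lemma \ref{lemExp} applies.

The map $\exp$ is a local isomorphism, and it sends rational subspaces onto subtori. We obtain subtori $T_1,\dots,T_s\subset\Sigma^i_k(X)$ that cover an analytic neighborhood of the constant sheaf in $\Sigma^i_k(X)$. Let $\Sigma$ be an irreducible component through the constant sheaf. A nonempty analytic open subset of $\Sigma$ is Zariski dense, so $\Sigma\subset\bigcup_aT_a$. By irreducibility $\Sigma\subset T_a$ for some $a$, and by maximality $\Sigma=T_a$. \qed

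\begin{thebibliography}{BBLM}

\bibitem[AMM]{AMM} D. Arnal, D. Manchon, M. Masmoudi, {\it Choix des signes pour la formalit\'e de M. Kontsevich}, Pacific J. Math. 203 (2002).

\bibitem[BBLM]{BBLM} F. Bischoff, H. Bursztyn, H. Lima, E. Meinrenken, {\it Deformation spaces and normal forms around transversals}, Compos. Math. 156 (2020).

\bibitem[BD]{BD} N. Budur, A.-K. Doan, {\it Deformations with cohomology constraints: a review}, arXiv:2311.08052.

\bibitem[BR]{BR} N. Budur, M. Rubi\'o, {\it L-infinity pairs and applications to singularities}, arXiv:1804.06672.

\bibitem[BW]{BW} N. Budur, B. Wang, {\it Cohomology jump loci of differential graded Lie algebras}, Compos. Math. 151 (2015).

\bibitem[BLM]{BLM} H. Bursztyn, H. Lima, E. Meinrenken, {\it Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem[CG1]{CG1} J. Cirici, F. Guill\'en, {\it $E_1$-formality of complex algebraic varieties}, Algebr. Geom. Topol. 14 (2014).

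\bibitem[CG2]{CG2} J. Cirici, F. Guill\'en, {\it Homotopy theory of mixed Hodge complexes}, Tohoku Math. J. 68 (2016), arXiv:1304.6236.

\bibitem[CH]{CH} J. Cirici, G. Horel, {\it Mixed Hodge structures and formality of symmetric monoidal functors}, arXiv:1703.06816.

\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem[DP]{DP} A. Dimca, S. Papadima, {\it Nonabelian cohomology jump loci from an analytic viewpoint}, arXiv:1206.3773.

\bibitem[DPS]{DPS} A. Dimca, S. Papadima, A. Suciu, {\it Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009).

\bibitem[DH]{DH} A. Durfee, R. Hain, {\it Mixed Hodge structures on the homotopy of links}, Math. Ann. 280 (1988).

\bibitem[EK]{EK} H. Esnault, M. Kerz, {\it Arithmetic subspaces of moduli spaces of rank one local systems}, arXiv:1902.02961.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, {\it Rational homotopy theory}, Springer, 2001.

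\bibitem[FM]{FM} D. Fiorenza, M. Manetti, {\it $L_\infty$ structures on mapping cones}, Algebra Number Theory 1 (2007).

\bibitem[Ha]{Ha} R. Hain, {\it The de Rham homotopy theory of complex algebraic varieties I}, K-Theory 1 (1987).

\bibitem[Ko]{Ko} M. Kontsevich, {\it Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem[KS]{KS} A. Kraft, J. Schnitzer, {\it An introduction to $L_\infty$-algebras and their homotopy theory}, arXiv:2207.01861.

\bibitem[LM]{LM} T. Lada, M. Markl, {\it Strongly homotopy Lie algebras}, Comm. Algebra 23 (1995).

\bibitem[Lef]{Lef} L.-C. Lef\`evre, {\it Mixed Hodge structures on cohomology jump ideals}, arXiv:2106.12339.

\bibitem[Ler]{Ler} L. Lerer, {\it Cohomology jump loci and absolute sets for singular varieties}, arXiv:2011.14184.

\bibitem[Mag]{Mag} P. Magalh\~aes, {\it Products in absolute Hodge cohomology and mixed Hodge formality}, arXiv:2609.21034.

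\bibitem[Mo]{Mo} J. Morgan, {\it The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES 48 (1978).

\bibitem[Na]{Na} V. Navarro Aznar, {\it Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987).

\bibitem[ScS]{ScS} M. Schlessinger, J. Stasheff, {\it Deformation theory and rational homotopy type}, arXiv:1211.1647.

\bibitem[Su]{Su} D. Sullivan, {\it Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\end{thebibliography}

\end{document}
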